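\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\sem{\setminus}
\def\subs{\subseteq}
\def\empt{\emptyset}
\def\Ac{{\cal A}}
\def\FF{{\cal F}}
\def\HH{{\cal H}}
\def\LL{{\cal L}}
\def\TT{{\cal T}}

\title{A 4-approximation for the Small Cuts Cover problem\\ via local ratio with cost-dependent weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\sc Small Cuts Cover} problem asks for a cheapest set of new edges that meets every cut of size $<k$ of a given graph. The classic primal-dual algorithm has ratio exactly $5$ for this problem, and Nutov and Koren [arXiv:2611.22910] recently obtained ratio $(3+\sqrt{37})/2\approx 4.541$ by raising dual variables at two different rates. We give a deterministic $4$-approximation algorithm. It applies to every strongly pliable set family for which one can test whether two given nodes are separated by an uncovered set. The algorithm is a local-ratio algorithm whose weights depend on the current costs: among the edges between two inclusion-minimal uncovered sets, only a cheapest one is charged in full. An exchange argument on an optimal integral solution shows that this discount does not weaken the lower bound. An example shows that our analysis is tight.
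\end{abstract}

\section{Introduction}\label{s:intro}

An edge {\bf covers} a set $S\subs V$ if exactly one of its ends is in $S$. We write $d_J(S)$ for the number of edges of $J$ that cover $S$, and call $J$ a {\bf cover} of a set family $\FF$ if $d_J(S)\ge1$ for all $S\in\FF$. We study the following problem.

\begin{center}
\fbox{\begin{minipage}{0.95\textwidth}
\underline{\sc Small Cuts Cover}\\
{\em Input:} A multigraph $H$ on $V$, an integer $k$, and candidate edges $E$ on $V$ with costs $c\ge0$.\\
{\em Output:} A cheapest cover $J\subs E$ of $\FF_H^k=\{S:\empt\ne S\subsetneq V,\ d_H(S)<k\}$.
\end{minipage}}
\end{center}

Replacing $\FF^k_H$ by an arbitrary, possibly implicit, family $\FF$ with $\empt,V\notin\FF$ gives the {\sc Set Family Edge Cover} problem. We always assume that $E$ covers $\FF$. The inclusion-minimal members of $\FF$ are its {\bf cores}. The members not covered by an edge set $J$ form the {\bf residual family} $\FF^J$.

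\begin{definition}
Sets $A,B$ {\bf cross} if $A\cap B$, $A\sem B$, $B\sem A$ and $V\sem(A\cup B)$ are all non-empty. A family $\FF$ is {\bf strongly pliable} if for all $A,B\in\FF$ it contains at least two of $A\cap B$, $A\cup B$, $A\sem B$, $B\sem A$, and, when $A,B$ cross, it contains one of the first two and one of the last two.
\end{definition}

The family $\FF^k_H$ is strongly pliable. In a strongly pliable family with $\empt,V\notin\FF$, any $A,B\in\FF$ satisfy
\begin{align}
A\cap B\ne\empt,\ A\cup B\ne V &\quad\Longrightarrow\quad A\cap B\in\FF \mbox{ or } A\cup B\in\FF, \label{e:iu}\\
A\sem B\ne\empt,\ B\sem A\ne\empt &\quad\Longrightarrow\quad A\sem B\in\FF \mbox{ or } B\sem A\in\FF. \label{e:diff}
\end{align}
These two conditions are all that we use. They pass to residual families. As observed in \cite{NK}, they also survive adding to $\FF$ the complements of its members, which does not change the problem. So we assume throughout that $\FF$ is {\bf symmetric}, that is, closed under complementation.

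The primal-dual algorithm of Williamson, Goemans, Mihail and Vazirani \cite{WGMV} has ratio $2$ for uncrossable families. Small cuts need not form such a family, but Bansal, Cheriyan, Grout and Ibrahimpur \cite{BCGI} proved that the same algorithm has ratio $16$ for them. After improvements by Nutov \cite{N-prel,N-MFCS} and Bansal \cite{B}, Simmons, Bansal and Cheriyan \cite{SBC} reached ratio $5$, which is tight for this algorithm \cite{N-tight}. Standard iterative rounding does not help, since the cut LP has extreme points with no large coordinate \cite{SBC2}. The best previous ratio that we know of is $(3+\sqrt{37})/2\approx4.541$, due to Nutov and Koren \cite{NK}, who raise the dual variables of the cores at two rates. We prove the following.

\begin{theorem}\label{t:main}
{\sc Small Cuts Cover} admits a deterministic polynomial time $4$-approximation algorithm. So does {\sc Set Family Edge Cover} with a strongly pliable family $\FF$, provided that the following {\bf separation test} can be performed in polynomial time: given an edge set $J$ on $V$ and nodes $u,v$, decide whether some member of $\FF^J$ contains exactly one of $u,v$.
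\end{theorem}

For $\FF^k_H$ the separation test is one minimum $uv$-cut computation in the graph obtained from $H$ by contracting $J$, so $H$ may also have arbitrary edge capacities. For the family of non-trivial sets on which a symmetric submodular function is less than $k$, the test is one submodular minimization. For abstract families we ask for more than \cite{NK}, where only the cores of residual families need to be computable.

An iteration of a multi-rate primal-dual algorithm charges each edge the sum of the rates of the cores that it covers. We charge some edges less. Suppose that an optimal solution covers a core by a single edge. Then the solution stays feasible wherever we move the end of that edge inside the core. So among all edges between two cores we single out a cheapest one, the {\em leader}, and give the others a discount; the edges between a core and a node outside the cores are treated in the same way. A suitable optimal solution uses discounted edges only at cores that it covers at least twice, and hence it still pays the full rate of every core. The discounted charges do not correspond to a dual solution of the cut LP, so we present the algorithm in the local-ratio framework \cite{BBFR}.

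We show that expensive parts of an inclusion-minimal cover contain discounted edges, except near cores at which the family branches. The total amount of branching turns out to be at most the number of cores that no member of $\FF$ crosses. We give these cores a higher rate, and they pay for the exceptions. Thus the new ingredients are:
\begin{enumerate}[(i)]
\item Weights that depend on the edge costs and are justified by an exchange argument.
\item A notion of degree of a core, and a tree-like inequality for these degrees.
\end{enumerate}

The use of two rates and the hitting forest of the cores come from \cite{NK}. Our token argument builds on the analysis of chains of witness sets in \cite{BCGI,N-prel,SBC,NK}. We also use shadows of edges, a standard device in tree augmentation (see \cite{EFKN}), and the Splinter Lemma of Elbracht, Kneip and Teegen \cite{EKT} from the theory of tangles.

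\medskip

Sect.~\ref{s:alg} describes the algorithm for a general weight function. Sect.~\ref{s:prop} collects properties of strongly pliable families, and Sect.~\ref{s:weights} defines the weights. Sect.~\ref{s:ratio} proves ratio $4$, using the degree inequality, which is proved in Sect.~\ref{s:degree}. Sect.~\ref{s:tight} gives a tight example.

\section{Local-ratio algorithm}\label{s:alg}

For pairs of nodes $e,g$ we say that $g$ {\bf dominates} $e$, or that $e$ is a {\bf shadow} of $g$, if $g$ covers every member of $\FF$ that $e$ covers. Domination is reflexive and transitive, and it is decided by one separation test with $J=\{g\}$.

The algorithm is recursive. On input $(\FF,E,c)$ it returns $\empt$ if $\FF=\empt$, and otherwise it does the following.
\begin{enumerate}
\item Let $\bar E$ be the set of pairs of nodes dominated by some edge of $E$. For $e\in\bar E$ let $g(e)$ be a cheapest edge of $E$ that dominates $e$, and let $\bar c(e)=c(g(e))$.
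\item Compute weights $w:\bar E\to\{0,1,\ldots,10\}$, specified in Sect.~\ref{s:weights}, that are positive exactly on the edges that cover a core.
\item Let $\epsilon=\min\{\bar c(e)/w(e):w(e)>0\}$, let $e^*$ attain this minimum, and let $c'=\bar c-\epsilon w$.
\item Recursively compute a solution $I'$ for $(\FF^{\{e^*\}},\bar E,c')$.
\item Find an inclusion-minimal cover $I\subs I'\cup\{e^*\}$ of $\FF$, and return $\{g(e):e\in I\}$.
\end{enumerate}

The output is a cover of $\FF$ of cost at most $\bar c(I)$. Each edge $e^*$ covers a set that the earlier ones do not cover, so these edges form a forest and the recursion has depth less than $|V|$. The common denominator of the costs grows by a factor of at most $10$ per level. Hence the running time is polynomial if the weights can be computed in polynomial time. By transitivity, step~1 ensures:
\begin{equation}\label{e:shadow}
\mbox{If $e\in\bar E$ dominates $e'$, then $e'\in\bar E$ and $\bar c(e')\le\bar c(e)$.}
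\end{equation}

\begin{lemma}\label{l:lr}
The algorithm has ratio $\rho$ if in every call with $\FF\ne\empt$ there is a number $R$ such that:
\begin{enumerate}[(i)]
\item Some cover $O\subs\bar E$ of $\FF$ of minimum $\bar c$-cost has $w(O)\ge R$.
\item Every inclusion-minimal cover $I\subs\bar E$ of $\FF$ has $w(I)\le\rho R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Use induction on the depth of the recursion. We have $c'\ge0$ and $c'(e^*)=0$, and $O$ is feasible for the recursive instance. Thus $c'(I)\le c'(I')\le\rho c'(O)$, and
\[
\bar c(I)=c'(I)+\epsilon w(I)\le\rho c'(O)+\rho\epsilon w(O)=\rho\,\bar c(O).
\]
Finally, $\bar c(O)$ is at most the optimum of $(\FF,E,c)$, since each edge dominates itself.
\end{proof}

Condition (i) concerns only one optimal solution. Other covers may have weight less than $R$.

\section{Properties of strongly pliable families}\label{s:prop}

From now on $\FF$ is non-empty and symmetric, and satisfies (\ref{e:iu}) and (\ref{e:diff}). A set $A$ {\bf splits} a set $X$ if $X\cap A$ and $X\sem A$ are both non-empty. We often use the fact that a set that contains no core is not in $\FF$. The next lemma is known, and we include its short proof.

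\begin{lemma}[\cite{BCGI,B,SBC}]\label{l:basic}
Let $A\in\FF$ split a core $C$.
\begin{enumerate}[(i)]
\item $A\sem C$ and $A\cup C$ are in $\FF$. In particular, distinct cores are disjoint.
\item $A$ splits no other core.
\item If $B_1,\ldots,B_p\in\FF$ are pairwise disjoint subsets of $A$ that split $C$, then the set $A\sem(C\cup B_1\cup\cdots\cup B_p)$ is empty or is in $\FF$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the minimality of $C$, we have $A\sem C\ne\empt$ and $C\sem A\notin\FF$. So $A\sem C\in\FF$ by (\ref{e:diff}), and $A$ is not a core. The same argument for $V\sem A$ gives $A\cup C\in\FF$. If $A$ also splits a core $C'\ne C$, then $A\cup C$ and $A\cup C'$ violate (\ref{e:diff}). For (iii), start with $X=A\sem C$ and remove the sets $B_i$ one at a time. When $B_i$ is removed, $B_i\sem X=B_i\cap C$ is a non-empty proper subset of $C$, so by (\ref{e:diff}) the set $X\sem B_i$ is empty or is in $\FF$.
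\end{proof}

\begin{definition}[\cite{NK}]
A {\bf halo set} of a core $D$ is a member of $\FF$ that contains $D$ and contains no other core. The {\bf hitting digraph} $\HH$ has the cores as nodes, and has an arc $C\to D$ if some halo set of $D$ splits $C$.
\end{definition}

\begin{lemma}[\cite{NK}, Sect.~4]\label{l:forest}
The digraph $\HH$ is a disjoint union of out-arborescences.
\end{lemma}

In \cite{NK} the arcs are defined through the largest halo set of $D$. This is equivalent, since by (\ref{e:diff}) the halo sets of $D$ form a chain. We need $\HH$ only in the analysis, where we use it to measure how much $\FF$ branches at a core.

\begin{definition}
For a core $C$ let $N(C)$ consist of the children of $C$ in $\HH$ and, if $C$ is not a root, also of the root of the arborescence that contains $C$. A {\bf side set} of $C$ is a member of $\FF$ that splits $C$ and is disjoint from all cores in $N(C)$. Let $\sigma(C)$ be the maximum number of pairwise disjoint side sets of $C$. The {\bf degree} of $C$ is $\deg(C)=|N(C)|+\sigma(C)$.
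\end{definition}

\begin{lemma}\label{l:disjoint}
If $q$ pairwise disjoint members of $\FF$ split a core $C$, then $q\le\deg(C)$. If in addition some child of $C$ is disjoint from all of them, then $q\le\deg(C)-1$.
\end{lemma}
\begin{proof}
At most $\sigma(C)$ of these sets are side sets. Each of the others meets a core in $N(C)$, and by Lemma~\ref{l:basic}(ii) contains it. Disjoint sets contain distinct cores.
\end{proof}

\begin{definition}
A core is {\bf slow} if some member of $\FF$ splits it, and is {\bf fast} otherwise.
\end{definition}

A slow core is split by a set and by its complement, so it has degree at least $2$. The following inequality resembles the relation between the branching nodes and the leaves of a tree. It is proved in Sect.~\ref{s:degree}.

\begin{lemma}\label{l:degree}
The sum of $\deg(C)-2$ over the slow cores $C$ is at most the number of fast cores.
\end{lemma}

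Cores of degree $2$ provide shadows.

\begin{lemma}\label{l:shorten}
Let $W$ be a halo set of a core $D$, and suppose that $W$ splits a core $C$ of degree $2$. If $a\in W\sem C$, $x\in W\cap C$ and $y\in C\sem W$, then $ay$ dominates $ax$.
\end{lemma}
\begin{proof}
Otherwise, by symmetry, there is $Z\in\FF$ with $x\in Z$ and $a,y\notin Z$. This set splits $C$.

We first show that $Z\cap W\notin\FF$. If it were in $\FF$, it would contain $D$ and split $C$. By Lemma~\ref{l:basic}(iii) the set $W\sem(C\cup Z)$, which contains $a$, would then be in $\FF$, although it contains no core. Hence $Z\cup W\in\FF$ by (\ref{e:iu}). Its complement $Q$ is in $\FF$, splits $C$, and is disjoint from $Z$ and from $D$.

Next we show that $Z\cap D=\empt$. Otherwise $D\subs Z$ by Lemma~\ref{l:basic}(ii). We have $Z\cup C\in\FF$, and $W\sem(Z\cup C)$ contains $a$ but no core. So by (\ref{e:diff}) the set $Y=(Z\cup C)\sem W$, which contains $y$, is in $\FF$. But $Z\sem Y=Z\cap W$ and $Y\sem Z=C\sem(W\cup Z)$ are both non-empty and neither is in $\FF$, contradicting (\ref{e:diff}).

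Thus $Z$ and $Q$ are disjoint members of $\FF$ that split $C$ and avoid its child $D$. Lemma~\ref{l:disjoint} gives $\deg(C)\ge3$, a contradiction.
\end{proof}

\section{Leaders and the weight system}\label{s:weights}

Partition $V$ into {\bf blocks}: each core is a block, and each node outside the cores is a block by itself. The {\bf rate} of a block $P$ is
\[
r(P)=\begin{cases}
5 & \mbox{if $P$ is a fast core},\\
2 & \mbox{if $P$ is a slow core},\\
0 & \mbox{otherwise}.
\end{cases}
\]
The rate $r(v)$ of a node $v$ is the rate of its block. Let $R$ be the sum of the rates of the cores.

For every two distinct blocks joined by an edge of $\bar E$, consider the edges of minimum $\bar c$-cost between them. Among these choose one that covers an inclusion-minimal subfamily of $\FF$, and call it the {\bf leader}. All other edges between the two blocks are {\bf discounted}.

\medskip
\noindent{\bf The weight system:}
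\[
w(uv)=\begin{cases}
r(u)+r(v) & \mbox{if $uv$ is a leader},\\
r(u)+r(v)-1 & \mbox{if $uv$ is discounted},\\
0 & \mbox{if $u,v$ are in the same block}.
\end{cases}
\]
Since $\bar E$ has no parallel edges, every discounted edge covers a core. So $w$ has the properties required in step~2.

\begin{lemma}\label{l:time}
The weights can be computed in polynomial time using the separation test.
\end{lemma}
\begin{proof}
Let $\empt\ne Y\subs V$ and let $J$ be a spanning tree on $Y$. By symmetry, some member of $\FF$ is disjoint from $Y$ if and only if $\FF^J\ne\empt$, which can be tested. If there is such a member, we extend $Y$ greedily to a maximal set with this property; its complement is a core. We do this first with $Y$ a single node, and then repeatedly with $Y$ the union of the cores found so far. Since the cores are disjoint, all of them are found. A core is slow if and only if the separation test succeeds for two of its nodes. The leaders are found by domination tests.
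\end{proof}

\begin{lemma}\label{l:lower}
Some cover $O\subs\bar E$ of minimum $\bar c$-cost has $w(O)\ge R$.
\end{lemma}
\begin{proof}
Choose an optimal cover $O$ with the fewest discounted edges. We claim that every discounted edge $e\in O$ covers a core $C$ with $d_O(C)\ge2$.

Suppose not. Let $P,Q$ be the blocks joined by $e$, and let $e'$ be their leader. We show that $O'=(O\sem\{e\})\cup\{e'\}$ is a cover, which contradicts the choice of $O$. A set that splits neither $P$ nor $Q$ is covered by $e$ if and only if it is covered by $e'$. So let $A\in\FF$ split $P$, say. Then $P$ is a core and $d_O(P)=1$. By Lemma~\ref{l:basic}(i), both $A\sem P$ and $A\cup P$ are in $\FF$. The edge $e$ covers exactly one of them, so the other is covered by some $o\in O\sem\{e\}$. The edge $o$ cannot have both ends in $P$, and it does not cover $P$. Hence it has no end in $P$, and it covers $A$. This proves the claim.

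Assign each discounted edge of $O$ to a core as in the claim. We have $w(O)=\sum_C r(C)d_O(C)-t$, where $t$ is the number of discounted edges of $O$. A core with $d_O(C)=1$ contributes $r(C)$. Any other core, after subtracting its assigned discounts, contributes at least $(r(C)-1)d_O(C)\ge2(r(C)-1)\ge r(C)$.
\end{proof}

\section{Proof of the approximation ratio}\label{s:ratio}

Given Lemmas~\ref{l:lr}, \ref{l:time} and \ref{l:lower}, Theorem~\ref{t:main} reduces to the following.

\begin{lemma}\label{l:upper}
Every inclusion-minimal cover $I\subs\bar E$ of $\FF$ has $w(I)\le4R$.
\end{lemma}

We use the next result, which holds for all pliable families; a proof also appears in \cite{NK}. A family is {\bf laminar} if any two of its members are disjoint or comparable.

\begin{lemma}[\cite{BCGI}]\label{l:witness}
For every inclusion-minimal cover $I$ of $\FF$ there is a laminar family $\{A_e:e\in I\}\subs\FF$ of {\bf witness sets}, such that $e$ is the only edge of $I$ that covers $A_e$.
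\end{lemma}

Fix such a family. Discard from $I$ the edges of weight $0$, together with their witness sets. We will not need the remaining edges to cover $\FF$. Now:
\begin{equation}\label{e:ends}
\mbox{The two ends of every edge of $I$ lie in different blocks.}
\end{equation}

Let $\TT$ be the inclusion tree of the remaining witness sets and the root $V$. For $A\in\TT$ let $D_A$ be the part of $A$ outside its children. For $A\ne V$ let $e_A$ be the edge witnessed by $A$. Since $e_A$ covers no other witness set, it has its {\bf lower end} in $D_A$ and its {\bf upper end} in $D_B$, where $B$ is the parent of $A$. We identify $e_A$ with the tree edge $AB$, and call it a {\bf child edge} of $B$.

\begin{definition}
A core is {\bf owned} by the smallest set of $\TT$ that contains it, and a set that owns a core is a {\bf terminal}. The edge $e_A$ has {\bf color} $C$ if $A$ splits the core $C$, and is {\bf uncolored} if $A$ splits no core. Let $\Gamma(A)$ consist of the cores that $A$ owns or splits. A set $A\in\TT$ is {\bf plain} if $\Gamma(A)$ is empty or consists of one slow core.
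\end{definition}

An edge has at most one color, by Lemma~\ref{l:basic}(ii), and colors are slow cores. So every non-terminal is plain. Every leaf is a terminal. A core that meets $A$ and is contained in no child of $A$ is owned or split by $A$. Thus:
\begin{equation}\label{e:Gamma}
\mbox{A core that meets $D_A$, or colors a child edge of $A$, belongs to $\Gamma(A)$.}
\end{equation}

\begin{lemma}\label{l:colors}
For a slow core $C$ let $t_C(A)$ be the number of edges of color $C$ incident to $A$ in $\TT$. Then $\sum_{A\in\TT}\max\{t_C(A)-2,0\}\le\deg(C)-2$.
\end{lemma}
\begin{proof}
We may assume that some edge has color $C$. These edges form the minimal subtree of $\TT$ that connects all $A$ with $D_A\cap C\ne\empt$. If this subtree has $q$ nodes of degree one, then the sum equals $q-2$. For each such node, its edge in the subtree determines a bipartition of $V$, and we take the side that corresponds to the node. These $q$ sets are pairwise disjoint, they split $C$, and by symmetry they are in $\FF$. So $q\le\deg(C)$ by Lemma~\ref{l:disjoint}.
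\end{proof}

\begin{lemma}\label{l:pure}
Let $A\ne V$ be a non-terminal all of whose child edges are colored. Then these edges and $e_A$ have the same color $C$, and $D_A\subs C$.
\end{lemma}
\begin{proof}
The first statement follows from (\ref{e:Gamma}). The set $D_A\sem C$ contains no core, since $A$ owns none, so it is empty by Lemma~\ref{l:basic}(iii).
\end{proof}

\medskip
\noindent{\bf Partition into paths.}
Let every non-terminal other than $V$ {\bf select} one of its child edges, an uncolored one if possible. For each terminal $S\ne V$ let $\pi_S$ be the path in $\TT$ that starts with $e_S$ and continues upward as long as its last edge is selected. These paths partition $I$.

The last edge and the last node of a path $\pi$ are its {\bf top edge} and {\bf top node}. Let $\alpha(\pi)$ be the rate of the lower end of its first edge, and let $\beta(\pi)$ be the rate of the upper end of its top edge. The remaining ends of its edges, two for each inner node of $\pi$, are its {\bf inner ends}. Let $j(\pi)$ be the number of inner ends that lie in cores, counted with multiplicity. We omit the argument $\pi$ when it is clear.

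\begin{lemma}\label{l:shape}
Every path $\pi$ has $j\le3$, and the following holds.
\begin{enumerate}[(i)]
\item If $j\ge1$, then the top edge has a color $C$, and all inner ends that lie in cores lie in $C$. If $j\ge2$, then the lower end of the top edge is in $C$.
\item If $j=3$, then the first edge is uncolored. Moreover, $\pi$ has an inner node $A_\pi$ that splits $C$ and whose edge $e_{A_\pi}$ is not the top edge, has its lower end in no core, and has its upper end in $C$.
\item If the first edge has a color and is not the top edge, then its upper end lies in that core.
\end{enumerate}
\end{lemma}
\begin{proof}
If an inner node $B$ selects an edge of color $C$, then all its child edges are colored. By Lemma~\ref{l:pure}, the next edge has color $C$ and $D_B\subs C$. This gives (iii). By (\ref{e:ends}), it cannot happen at two consecutive inner nodes. So $\pi$ consists of a possibly empty run of uncolored edges, followed by at most two edges of one color $C$.

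An inner node $A$ with $e_A$ uncolored has $\Gamma(A)=\empt$, and contributes nothing to $j$. At most two other inner nodes exist: the node $A_\pi$ between an uncolored and a colored edge, and the node $B$ between two colored edges. At each of them $\Gamma=\{C\}$.

If $B$ does not exist, then $j\le2$, with equality only if both inner ends at $A_\pi$ are in $C$. If $B$ exists, then both inner ends at $B$ are in $C$, and by (\ref{e:ends}) the lower end of the first colored edge is not in $C$. In this case $j\in\{2,3\}$. If $j=3$, then $A_\pi$ exists, and by (\ref{e:Gamma}) the lower end of $e_{A_\pi}$ is in no core. Statements (i) and (ii) follow.
\end{proof}

Part of the weight of a path will be paid by its top node.

\begin{definition}
The {\bf toll} $s(\pi)$ of a path $\pi$ with top edge $e$ is defined as follows.
\begin{itemize}
\item If the top node is plain, then $s(\pi)=-1$.
\item If the top node is not plain and $e$ is uncolored, then $s(\pi)=0$.
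\item If the top node is not plain and $e$ has color $C$, then $s(\pi)=s_1+s_2$. Here $s_1=3$ if the upper end of $e$ is in a fast core, and $s_2=1$ if $e$ is a leader with lower end in $C$ and upper end in a core. Otherwise the respective term is $0$.
\end{itemize}
The {\bf net weight} of $\pi$ is $\mu(\pi)=w(\pi)-s(\pi)$.
\end{definition}

\begin{lemma}\label{l:net}
Let $\lambda$ be the number of discounted edges of $\pi$ other than its top edge. Then
\[
\mu(\pi)\le\begin{cases}\alpha+5-\lambda & \mbox{if } j\le2,\\ \alpha+7-\lambda & \mbox{if } j=3.\end{cases}
\]
If $\pi$ consists of one colored edge, then $\mu(\pi)\le\alpha+3$.
\end{lemma}
\begin{proof}
Let $\delta=1$ if the top edge is discounted and $\delta=0$ otherwise, and let $\tau=\beta-\delta-s(\pi)$. Inner ends in cores have rate $2$, so $\mu(\pi)=\alpha+2j+\tau-\lambda$. By Lemma~\ref{l:shape}(i) it suffices to prove that $\tau\le5$ always, that $\tau\le3$ if the top edge is colored, and that $\tau\le1$ if $j\ge2$.

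Suppose that the top node $B$ is plain. Then $\beta\le2$, so $\tau\le3$. If $j\ge2$, then the top edge has a color $C$ and its lower end is in $C$. By (\ref{e:Gamma}) we have $\Gamma(B)=\{C\}$, so by (\ref{e:ends}) the upper end is in no core. Thus $\beta=0$ and $\tau\le1$.

Suppose that $B$ is not plain. Then $\tau\le\beta\le5$. If the top edge is colored, then $\beta-s_1\le2$, so $\tau\le2$. If moreover $j\ge2$, then either $\beta=0$ or $\delta+s_2=1$, and in both cases $\tau\le1$.
\end{proof}

A path with $j=3$ is a {\bf halo path} if $A_\pi$ contains only one core. We call it a halo path {\bf of} the core $C$ that $A_\pi$ splits.

\begin{lemma}\label{l:halo}
A core $C$ has at most $\deg(C)$ halo paths. If $\deg(C)=2$, then each of them has $\lambda\ge1$.
\end{lemma}
\begin{proof}
For a halo path $\pi$ of $C$, the set $A_\pi$ is a halo set of a core $D$, and $C\to D$. The path starts at a terminal contained in $A_\pi$, which must be the owner of $D$. So $D$ determines $\pi$, and the number of halo paths is at most the number of children of $C$ in $\HH$.

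Now let $\deg(C)=2$. By Lemma~\ref{l:shape}(ii) we have $e_{A_\pi}=ay$, where $a\in A_\pi$ is in no core and $y\in C\sem A_\pi$. Take $x\in A_\pi\cap C$. By Lemma~\ref{l:shorten}, $ay$ dominates $ax$, so $ax\in\bar E$ and $\bar c(ax)\le\bar c(ay)$ by (\ref{e:shadow}). The set $A_\pi$ is covered by $ay$ and not by $ax$. Hence $ay$ is not the leader between $\{a\}$ and $C$. As it is not the top edge, $\lambda\ge1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:upper}]
We have $w(I)=\sum_\pi(\mu(\pi)+s(\pi))$, and we pay this sum with $4R$ tokens.

\medskip
\noindent{\bf Token assignment.}
Give $13$ tokens to every fast core and $8$ tokens to every slow core. In addition, give every slow core $C$ a separate {\bf fund} of $7(\deg(C)-2)$ tokens. By Lemma~\ref{l:degree} the total is at most $20$ per fast core plus $8$ per slow core, which is $4R$. A path with toll $-1$ releases one more token, which we place on its top node.

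\medskip
\noindent{\bf Payments from the funds.}
A toll is at most $4$, and it is positive only if the top edge is colored and the top node is a terminal that is not plain. At each terminal $S$, the fund of $C$ pays the positive tolls of $\max\{t_C(S)-2,0\}$ child edges of color $C$. By Lemma~\ref{l:colors} this takes at most $4(\deg(C)-2)$ tokens. At $S$ there remain unpaid at most two tolls for each slow core that $S$ owns, and at most one toll for the color of $e_S$.

If $\deg(C)\ge3$, the fund of $C$ also gives one token to each halo path of $C$. By Lemma~\ref{l:halo} this takes at most $\deg(C)\le3(\deg(C)-2)$ tokens. So the funds suffice.

\medskip
\noindent{\bf Payments at the terminals.}
Let a terminal $S$ own $f$ fast cores and $g$ slow cores, which have $13f+8g$ tokens. It has to pay $\mu(\pi_S)$, taken as $0$ if $S=V$, and the unpaid tolls at $S$. We bound $\mu(\pi_S)$ by Lemma~\ref{l:net}. If $e_S$ is colored, then $j(\pi_S)\le2$ by Lemma~\ref{l:shape}(ii). If $f=0$, then by (\ref{e:Gamma}) we have $\alpha(\pi_S)\le2$, and each toll at $S$ is at most $1$.
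\begin{itemize}
\item {\boldmath\bf $f=0$ and $g\ge2$.}
The amount due is at most $9+(2g+1)\le8g$.

\item {\boldmath\bf $f=0$, $g=1$, and $S$ splits a core.}
Here $\mu(\pi_S)\le7$. A positive toll at $S$ comes from a leader between the two cores of $\Gamma(S)$, and there is at most one such leader. So the amount due is at most $8$.

\item {\boldmath\bf $f=0$, $g=1$, and $S$ splits no core.}
Then $S$ is plain and pays no tolls. If $S=V$ or $j(\pi_S)\le2$, the amount due is at most $7$. Otherwise $\pi=\pi_S$ has $j=3$ and $\mu(\pi)\le9-\lambda$. If $\pi$ is a halo path, then either $\lambda\ge1$, by Lemma~\ref{l:halo}, or $\pi$ has received a token from a fund.

If $\pi$ is not a halo path, then $A_\pi$ contains a core that is not owned by a node of $\pi$. So some node $B$ of $\pi$ between $S$ and $A_\pi$, inclusive, has a child edge that is not on $\pi$. This edge is not selected, hence it is the top edge of another path. Since $B$ is plain, that path has released a token at $B$, and $S$ takes it. No such token is taken twice, because $B$ is the first node or an inner node of only one path.

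\item {\boldmath\bf $f\ge1$.}
Each slow core owned by $S$ pays the at most two remaining tolls of its color with its $8$ tokens. If $S$ splits no core, only $\mu(\pi_S)\le12$ is left to pay. Otherwise $e_S$ has a color $C$, and we must pay $\mu(\pi_S)\le10$ and at most one toll, of color $C$. This is at most $14$, so we are done if $f\ge2$.

Let $f=1$, and let $P$ be the fast core. If $\alpha(\pi_S)\le2$, or if $\pi_S$ is a single edge, then $\mu(\pi_S)\le8$ and $12$ tokens suffice. Otherwise $e_S$ is not the top edge, and it joins $P$ to $C$ by Lemma~\ref{l:shape}(iii). If $e_S$ is discounted, then $\mu(\pi_S)\le9$. If $e_S$ is a leader, then the toll is at most $3$, since a toll of $4$ would require a second leader between $P$ and $C$. Either way $13$ tokens suffice.
\end{itemize}
All net weights and positive tolls have been paid, so $w(I)\le4R$.
\end{proof}

\section{Proof of Lemma~\ref{l:degree}}\label{s:degree}

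We need the following special case of the Splinter Lemma, for bipartitions of a set.

\begin{lemma}[\cite{EKT}, Lemma~1.5]\label{l:splinter}
Let $\Ac_1,\ldots,\Ac_q$ be non-empty symmetric families of subsets of $V$. Suppose that whenever $i\ne j$ and $A\in\Ac_i$ crosses $B\in\Ac_j$, one of $A\cap B$, $A\cup B$, $A\sem B$, $B\sem A$ is in $\Ac_i\cup\Ac_j$. Then there are sets $A_i\in\Ac_i$, $i=1,\ldots,q$, no two of which cross.
\end{lemma}

A {\bf cluster} is the union of the cores of one arborescence of $\HH$. The clusters are pairwise disjoint. We first show that a side set can be made to respect them.

\begin{lemma}\label{l:align}
Let $Z$ be a side set of a core $C$, and let $K$ be the cluster that contains $C$. Then some $A\in\FF$ satisfies $A\cap K=Z\cap C$ and splits no other cluster.
\end{lemma}
\begin{proof}
Start with $A=Z$ and process the arcs of $\HH-C$ top-down. The set $A\cap C$ will not change, so $A$ never splits a core other than $C$.

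Consider an arc $P\to D$, and suppose that $A$ contains exactly one of $P,D$. Let $Q\in\{A,V\sem A\}$ contain $D$, and let $W$ be a halo set of $D$ that splits $P$. By Lemma~\ref{l:basic}(ii), $W$ meets no core other than $P$ and $D$. The set $W\sem Q$ meets $P$ but contains no core, and $Q\sem W$ meets $C$. So $Q\sem W\in\FF$ by (\ref{e:diff}). Replace the side $Q$ of the bipartition $\{A,V\sem A\}$ by $Q\sem W$. This moves $D$ to the side of $P$, and moves no node of any other core.

At the end, every core other than $C$ is on the same side as the root of its arborescence in $\HH-C$, and these roots have not moved. The roots contained in $K$ are exactly the cores of $N(C)$, and they are disjoint from $Z$.
\end{proof}

Let $m$ be the number of clusters in which some core has a side set, and let $m_0$ be the number of the other clusters.

\begin{lemma}\label{l:sigma}
$\sum_C\sigma(C)\le2m+m_0$.
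\end{lemma}
\begin{proof}
We may assume that $m\ge1$. For each core $C$ fix $\sigma(C)$ disjoint side sets and intersect them with $C$. This gives pairwise disjoint sets $T_1,\ldots,T_q$, where $q=\sum_C\sigma(C)$, each a non-empty proper subset of a core. Let $K_i$ be the cluster that contains $T_i$. Let $\Ac_i$ consist of the sets $A\in\FF$ that split no cluster other than $K_i$ and satisfy $A\cap K_i\in\{T_i,K_i\sem T_i\}$. These families are symmetric, and they are non-empty by Lemma~\ref{l:align}.

We check the hypothesis of Lemma~\ref{l:splinter}, which is not affected by complementing $A$ or $B$. If $K_i=K_j$, we may assume that $A\cap K_i=T_i$ and $B\cap K_i=T_j$. If $K_i\ne K_j$, we may assume that $A\cap K_j=B\cap K_i=\empt$. In both cases $(A\sem B)\cap K_i=A\cap K_i$ and $A\sem B$ splits no other cluster, and the analogous statement holds for $B\sem A$. So (\ref{e:diff}) gives $A\sem B\in\Ac_i$ or $B\sem A\in\Ac_j$.

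We obtain pairwise non-crossing sets $A_i\in\Ac_i$, and by complementing we may assume that $A_i\cap K_i=T_i$. If $K_i=K_j$ and $i\ne j$, then $A_i,A_j$ are incomparable, so they are disjoint or their union is $V$. In the second case $T_i\cup T_j=K_i$, no third index has this cluster, and we replace $A_j$ by $V\sem A_i$. Now sets with the same cluster are disjoint. In particular, all the sets $A_i$ are distinct.

Let $\LL$ consist of the sets $A_i$ that do not contain $K_1$. This includes all sets with cluster $K_1$, and omits at most one set for each of the other $m-1$ clusters. So $|\LL|\ge q-(m-1)$. The family $\LL$ is laminar. Indeed, two members with cluster $K_1$ are disjoint. Of any other two members, one is disjoint from $K_1$ and neither contains it, so their union is not $V$; as they do not cross, they are disjoint or comparable.

We claim that every $A_i\in\LL$ is the smallest member of $\LL$ that contains some cluster. If $A_i$ is minimal in $\LL$, take a core contained in it. This core is not in $K_i$, since $A_i\cap K_i=T_i$, so $A_i$ contains its entire cluster. Otherwise let $A_j$ be a maximal member of $\LL$ properly contained in $A_i$. Then $K_j\ne K_i$ and $A_i$ meets $K_j$, so $K_j\subs A_i$. Any member of $\LL$ properly contained in $A_i$ is contained in $A_j$ or disjoint from it, and so does not contain $K_j$, which $A_j$ splits. This proves the claim.

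No member of $\LL$ contains $K_1$, so the claim gives $|\LL|\le m+m_0-1$. Hence $q\le2m+m_0-2$.
\end{proof}

Let $\nu$ be the number of cores. The forest $\HH$ has $\nu-m-m_0$ arcs and equally many non-root nodes, so $\sum_C|N(C)|=2(\nu-m-m_0)$. With Lemma~\ref{l:sigma} this gives
\[
\sum_C(\deg(C)-2)\le2(\nu-m-m_0)+(2m+m_0)-2\nu=-m_0 .
\]
A fast core has no children and no side sets. So it has degree $1$, unless it is a root; then it has degree $0$ and is itself one of the $m_0$ clusters without side sets. If there are $f$ fast cores, it follows that
\[
\sum_{C\ \rm slow}(\deg(C)-2)\le-m_0+\sum_{C\ \rm fast}(2-\deg(C))\le f .
\]
This completes the proofs of Lemma~\ref{l:degree} and Theorem~\ref{t:main}.

\section{A tight example}\label{s:tight}

\begin{theorem}
For every even $m\ge2$ there is an instance of {\sc Small Cuts Cover} with optimum at most $2m+31$ on which the algorithm returns a solution of cost at least $8m$.
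\end{theorem}
\begin{proof}
Let $M=10m$ and $k=2M$. The graph $H$ consists of an upper path and a lower path,
\[
z_0,x_1,y_1,z_1,\ldots,x_m,y_m,z_m,x_{m+1}
\qquad\mbox{and}\qquad
b_0,a_1,b_1,\ldots,a_m,b_m,a_{m+1},
\]
and of the rungs $x_ia_i$ and $z_ib_i$ for $1\le i\le m$. The edges $z_ix_{i+1}$ have multiplicity $M-5$, the other upper edges $M+1$, the lower edges $M-2$, and the rungs $4$.

\medskip
\noindent{\bf The cores.}
The four ends of the paths are singleton fast cores. Every proper prefix or suffix of the upper path is in $\FF$, since $M+1+8m<k$. A member of $\FF$ that avoids the four ends cannot cut four path edges, so it is a subpath of one of the paths. A lower subpath has cut size at least $2(M-2)+4=k$. An upper subpath that cuts an edge of multiplicity $M+1$ has cut size at least $\min\{2(M+1),(M+1)+(M-5)+4\}=k$. Any other upper subpath is a union of $t$ consecutive sets $C_i=\{x_i,y_i,z_i\}$, and has cut size $k-10+8t$. So the members of $\FF$ that avoid the four ends are exactly $C_1,\ldots,C_m$. They are the remaining cores, and they are slow.

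\medskip
\noindent{\bf The candidate edges.}
Let $E=F\cup\{z_0x_{m+1}\}$, where
\[
F=\{z_ix_{i+1}:0\le i\le m\}\cup\{a_iy_i,\,y_ib_i:1\le i\le m\}\cup\{z_0b_0,\,x_{m+1}a_{m+1}\}.
\]
An edge $uv\in F$ costs $r(u)+r(v)$, and $z_0x_{m+1}$ costs $11$. The three edges among the four ends, together with $z_1x_2,z_3x_4,\ldots,z_{m-1}x_m$, form a cover of cost $2m+31$.

The set $F$ is also a cover. Its connected components are arranged along the upper path, and consecutive ones are joined by edges of multiplicity $M+1$. A non-trivial union of components either cuts two of these edges, or cuts one of them, a lower edge and a rung. In both cases its cut size is at least $k$.

For $1\le i\le m$, take the union of an upper prefix and a lower prefix that end at $(x_i,a_i)$, at $(y_i,a_i)$, or at $(z_i,b_i)$. These three sets cut no rung, so they are in $\FF$. The only edges of $F$ that cover them are $a_iy_i$, $y_ib_i$ and $z_ix_{i+1}$, respectively. So every cover contained in $F$ costs at least $8m$.

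\medskip
\noindent{\bf The run of the algorithm.}
Consider the first call. An edge that dominates a pair $uv$ covers every core that $uv$ covers. So $\bar c(uv)\ge r(u)+r(v)$ whenever $u,v$ are in different blocks. In particular $\bar c\ge w$, and $\bar c=c$ on $F$.

Each edge of $F$ is the unique cheapest edge of $\bar E$ between its blocks. This is clear for the two edges between singletons. Only $z_ix_{i+1}$ covers both of its cores, and the upper prefixes show that it dominates no other pair between them. A pair that joins $a_i$ or $b_i$ to $x_i$ or $z_i$ is dominated by neither $a_iy_i$ nor $y_ib_i$, as the upper prefix ending at $x_i$ and the upper suffix starting at $z_i$ show. So such a pair cannot have cost $2$.

Thus all edges of $F$ are leaders, $\epsilon=1$, and $c'=0$ on $F$. The recursive instance has optimum $0$, so by Theorem~\ref{t:main} the cover $I$ in step~5 has $c'(I)=0$. Every $e\in I$ then has $c(g(e))=w(e)\le10$, and hence $g(e)\in F$. The output is a cover contained in $F$.
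\end{proof}

\section{Concluding remarks}

We obtained ratio $4$ by letting the weights depend on the costs as well as on the set family. The natural target is ratio $2$, as for uncrossable families. We have not reached it, and Sect.~\ref{s:tight} shows that any ratio below $4$ requires a change in the algorithm.

Two further questions remain. Lemma~\ref{l:lower} uses the integrality of the optimal solution, so our proof does not bound the integrality gap of the cut LP. Is this gap at most $4$? Second, can ratio $4$ be achieved for abstract strongly pliable families when only the cores of residual families can be computed?

\end{document}
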